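# Maximal Bures–Wasserstein dependence between random vectors via a subspace inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordant and Segers quantify the dependence between two random vectors by two normalised Bures–Wasserstein distances. Their theory rests on two theorems. The first identifies, among all covariance matrices with given diagonal blocks, one whose spectrum majorises all the others. We derive it from the fact that a subspace of $\mathbb R^p\times\mathbb R^q$ lies in the product of its two projections. No matrix factorisation is needed, nor any eigenvalue inequality for sums or partitioned matrices. The second theorem is the asymptotic normality of the plug-in estimators, for Gaussian data and under a Gaussian copula. We give it a short proof too, without appeal to the limit theory of rank statistics. Both theorems are obtained under their original hypotheses.

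*Keywords:* Bures–Wasserstein distance, Delta method, Gaussian copula, Majorisation, Normal scores

## 1. Introduction

A dependence coefficient is easiest to read when its largest value is known and attainable. For two random variables, the Cauchy–Schwarz inequality settles the matter. For two random vectors, one has to ask how much dependence the two marginal covariance matrices leave room for. The question already arises for the RV coefficient of Escoufier (1973), which in general cannot reach one once the margins are fixed.

Mordant and Segers (2022) answered it while constructing two coefficients based on optimal transport. Their Theorem 3.6 states that the spectrum of a partitioned covariance matrix is majorised by the sum of the ordered spectra of its diagonal blocks, and that an explicit matrix attains this bound. This makes the coefficients computable and leads to their Theorem 4.6, on the asymptotic normality of plug-in estimators. De Keyser and Gijbels (2024) extended both results to several vectors.

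Mordant and Segers deduce the majorisation from a family of inequalities due to Thompson and Therianos (1972). The inequality itself is classical (Horn and Johnson, 1991, p. 217), and the shortest proof we know of runs as follows. One factorises the matrix as $[A\ B]^\top[A\ B]$, passes to $AA^\top+BB^\top$, applies Ky Fan's inequality for the eigenvalues of a sum, and returns to $A^\top A$ and $B^\top B$. This uses three times that $C^\top C$ and $CC^\top$ have the same non-zero eigenvalues, while Ky Fan's inequality rests in turn on his maximum principle (Fan, 1949). See Lin (2013, Section 2) for this technique, and Bourin, Lee and Lin (2012, Lemma 1.1) for a version in the form of a matrix decomposition.

For the limit theorem, the hard case is that of the rank-based estimator. There, Mordant and Segers quote an expansion of Klaassen and Wellner (1997). Hoff, Niu and Wellner (2014, Theorem 3.1) found a conditioning argument for expansions of this type, but it takes as input a limit theorem of de Wet and Venter (1972).

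In this paper, we shorten both proofs. For the majorisation, we enclose the leading eigenspace in a product of two subspaces and take traces. Of the ingredients of the factorisation proof, only the maximum principle remains, and it is proved in one line. We have not met this argument in the literature, although its one-dimensional case is the familiar bound on the largest eigenvalue. For the limit theorem, we keep the conditioning idea of Hoff, Niu and Wellner and replace their external input by an elementary second-moment bound. One lemma then covers the Pearson and the rank-based estimator together.

Section 2 introduces the coefficients and proves the majorisation theorem. Section 3 treats differentiability and the limit theorem. Section 4 concludes.

## 2. The quasi-Gaussian coefficients

### 2.1. Definitions and notation

Let $d=p+q$. Given positive semi-definite matrices $\Sigma_1\in\mathbb R^{p\times p}$ and $\Sigma_2\in\mathbb R^{q\times q}$, let $\Gamma(\Sigma_1,\Sigma_2)$ be the set of positive semi-definite matrices
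$$
\Sigma=\begin{bmatrix}\Sigma_1&\Psi\\ \Psi^\top&\Sigma_2\end{bmatrix}.
$$
For any $d\times d$ matrix $A$, we write $A_0$ for the matrix obtained by setting its two off-diagonal blocks to zero. Thus $\Sigma_0=\operatorname{diag}(\Sigma_1,\Sigma_2)$. The squared Bures–Wasserstein distance is
$$
d_W^2(A,B)=\operatorname{tr}A+\operatorname{tr}B-2f(A,B),\qquad f(A,B)=\operatorname{tr}\bigl((A^{1/2}BA^{1/2})^{1/2}\bigr).
$$

**Definition 2.1** (Dependence coefficients of Mordant and Segers). Let $\Sigma_1,\Sigma_2$ be non-zero and put $\Xi_1=I_d$ and $\Xi_2=\Sigma_0$. For $\Sigma\in\Gamma(\Sigma_1,\Sigma_2)$ and $r\in\{1,2\}$,
$$
\mathfrak D_r(\Sigma)=\frac{d_W^2(\Xi_r,\Sigma)-d_W^2(\Xi_r,\Sigma_0)}{\sup_{\tilde\Sigma\in\Gamma(\Sigma_1,\Sigma_2)}d_W^2(\Xi_r,\tilde\Sigma)-d_W^2(\Xi_r,\Sigma_0)}.
$$

### 2.2. Majorisation of the spectrum

For $x,y\in\mathbb R^d$ with entries in decreasing order, $x\prec y$ means that $\sum_{j\le k}x_j\le\sum_{j\le k}y_j$ for all $k$, with equality at $k=d$.

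Let $\alpha_1\ge\dots\ge\alpha_p$ and $\beta_1\ge\dots\ge\beta_q$ be the eigenvalues of $\Sigma_1$ and $\Sigma_2$, with orthonormal eigenvectors $u_j$ and $v_j$. Extend all four lists to length $d$ by zeros.

**Theorem 2.2** (Majorisation for fixed diagonal blocks). *Let $\Sigma_1,\Sigma_2$ be positive semi-definite and put*
$$
\Sigma_m=\begin{bmatrix}\Sigma_1&\Psi_m\\ \Psi_m^\top&\Sigma_2\end{bmatrix},\qquad \Psi_m=\sum_{j=1}^{p\wedge q}\sqrt{\alpha_j\beta_j}\,u_jv_j^\top .
$$
*Then $\Sigma_m$ belongs to $\Gamma(\Sigma_1,\Sigma_2)$ and has eigenvalues $(\alpha_j+\beta_j)_{j=1}^d$. The ordered eigenvalues of every $\Sigma\in\Gamma(\Sigma_1,\Sigma_2)$ satisfy*
$$
(\lambda_j)_{j=1}^d\prec(\alpha_j+\beta_j)_{j=1}^d .
$$

*Proof of Theorem 2.2.* The vectors $w_j=(\sqrt{\alpha_j}\,u_j,\sqrt{\beta_j}\,v_j)\in\mathbb R^d$ are mutually orthogonal, $\|w_j\|^2=\alpha_j+\beta_j$, and $\Sigma_m=\sum_jw_jw_j^\top$. This proves the claims about $\Sigma_m$.

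Let $V\subseteq\mathbb R^p\times\mathbb R^q$ be spanned by $k$ leading orthonormal eigenvectors of $\Sigma$. Its images $V_1\subseteq\mathbb R^p$ and $V_2\subseteq\mathbb R^q$ under the two coordinate maps have dimension at most $k$, and
$$
V\subseteq V_1\times V_2 .
$$
Write $P_W$ for the orthogonal projection onto a subspace $W$. Since $\Sigma$ is positive semi-definite, $\operatorname{tr}(\Sigma P_W)$ increases with $W$. Hence
$$
\sum_{j\le k}\lambda_j=\operatorname{tr}(\Sigma P_V)\le\operatorname{tr}(\Sigma P_{V_1\times V_2})=\operatorname{tr}(\Sigma_1P_{V_1})+\operatorname{tr}(\Sigma_2P_{V_2})\le\sum_{j\le k}\alpha_j+\sum_{j\le k}\beta_j. \tag{1}
$$
The last step is the maximum principle: the weights $\theta_j=\|P_{V_1}u_j\|^2$ lie in $[0,1]$ and sum to $\dim V_1\le k$, so
$$
\operatorname{tr}(\Sigma_1P_{V_1})=\sum_j\alpha_j\theta_j\le k\alpha_k+\sum_j(\alpha_j-\alpha_k)_+=\sum_{j\le k}\alpha_j ,
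$$
and likewise for $\Sigma_2$. At $k=d$, both ends of (1) equal $\operatorname{tr}\Sigma$. ∎

**Remark 2.3** (Principal components). In statistical terms, the first $k$ principal components of $(X,Y)$ can be computed from $k$ linear features of $X$ and $k$ linear features of $Y$. Each of these two sets of features explains no more variance than the first $k$ principal components of its own vector.

To pass to the coefficients, we use the inequality of Hardy, Littlewood and Pólya: if $x\prec y$ and $g$ is convex on an interval containing their entries, then $\sum_jg(x_j)\le\sum_jg(y_j)$ (Marshall, Olkin and Arnold, 2011, Proposition 3.C.1).

**Proposition 2.4** (Extremality of $\Sigma_m$). *Over $\Gamma(\Sigma_1,\Sigma_2)$, the matrix $\Sigma_m$ maximises $d_W(\Xi_1,\Sigma)$, $d_W(\Xi_2,\Sigma)$ and $\operatorname{tr}(\Psi\Psi^\top)$, and it minimises the entropy $-\operatorname{tr}(\Sigma\ln\Sigma)$. If $\Sigma_1,\Sigma_2$ are non-zero, then*
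$$
\mathfrak D_r(\Sigma)=\frac{a_r-b_r}{c_r},\qquad c_r=a_r-m_r>0, \tag{2}
$$
*where*
$$
a_r=\operatorname{tr}(\Sigma_0^{r/2}),\qquad b_r=f(\Xi_r,\Sigma),\qquad m_r=\sum_{j=1}^{p\vee q}(\alpha_j^r+\beta_j^r)^{1/2}.
$$

*Proof of Proposition 2.4.* The matrix $\Xi_r^{1/2}\Sigma\,\Xi_r^{1/2}$ lies in $\Gamma(\Sigma_1^r,\Sigma_2^r)$. Theorem 2.2 and the convexity of $-\sqrt x$ therefore give $b_r\ge m_r$. Equality holds at $\Sigma_m$, because the vectors $\Xi_r^{1/2}w_j=(\alpha_j^{r/2}u_j,\beta_j^{r/2}v_j)$ are orthogonal with squared lengths $\alpha_j^r+\beta_j^r$.

As $d_W^2(\Xi_r,\Sigma)-d_W^2(\Xi_r,\Sigma_0)=2(a_r-b_r)$, we obtain the first two maxima and (2). Positivity of $c_r$ follows from $\sqrt x+\sqrt y\ge\sqrt{x+y}$, which is strict for $(x,y)=(\alpha_1^r,\beta_1^r)$. For the other two claims, take $g(x)=x^2$ and $g(x)=x\ln x$, noting that $\operatorname{tr}(\Sigma^2)=\operatorname{tr}(\Sigma_0^2)+2\operatorname{tr}(\Psi\Psi^\top)$. ∎

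## 3. Estimation of the coefficients

### 3.1. Estimators

Let $\xi_1,\dots,\xi_n$, with $n\ge2$, be independent and identically distributed in $\mathbb R^d$, and let $R$ be a correlation matrix. We estimate $\mathfrak D_r(R)$ by $\mathfrak D_r(R_n)$ in two settings.

- **(GD)** The $\xi_i$ are Gaussian with correlation matrix $R$, and $R_n$ is their empirical correlation matrix.
- **(GC)** The $\xi_i$ have continuous margins $F_1,\dots,F_d$ and a Gaussian copula with correlation matrix $R$. Now $R_n$ is the empirical correlation matrix of the normal scores $\Phi^{-1}(\operatorname{rank}(\xi_{ij})/(n+1))$. Here $\Phi$ is the standard normal distribution function and ranks are taken within each variable.

The two settings have a common description. Let $Z_{ij}$ be $\xi_{ij}$ standardised by its true mean and variance in (GD), and let $Z_{ij}=\Phi^{-1}(F_j(\xi_{ij}))$ in (GC). Then $Z_1,\dots,Z_n$ are independent $\mathcal N_d(0,R)$ vectors. Put $z_j=(Z_{1j},\dots,Z_{nj})$. Let $y_j$ be $z_j$ centred at its average in (GD), and the vector of normal scores of $z_j$ in (GC). In both cases, $y_j$ is a function of $z_j$ alone.

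Write $D_A$ for the diagonal part of a square matrix $A$, and set $\varphi(A)=D_A^{-1/2}AD_A^{-1/2}$ and $S_n=n^{-1}\sum_iZ_iZ_i^\top$. With $\cos(x,x')=\langle x,x'\rangle/(\|x\|\|x'\|)$, we have almost surely
$$
[R_n]_{jk}=\cos(y_j,y_k),\qquad[\varphi(S_n)]_{jk}=\cos(z_j,z_k). \tag{3}
$$

### 3.2. Fréchet derivatives

Let $\mathcal O$ be the open set of positive definite $\Sigma$ such that $\Sigma_1$ has $p$ distinct eigenvalues and $\Sigma_2$ has $q$ distinct eigenvalues. The gradient of a function at $\Sigma$ is the symmetric matrix $M$ for which the Fréchet derivative is $H\mapsto\operatorname{tr}(MH)$. On $\mathcal O$, define
$$
J=\Sigma_0^{-1/2}(\Sigma_0^{1/2}\Sigma\Sigma_0^{1/2})^{1/2}\Sigma_0^{-1/2},\qquad
\Upsilon_r=\operatorname{diag}\Biggl(\sum_{j=1}^p\frac{\alpha_j^{r-1}u_ju_j^\top}{(\alpha_j^r+\beta_j^r)^{1/2}},\ \sum_{j=1}^q\frac{\beta_j^{r-1}v_jv_j^\top}{(\alpha_j^r+\beta_j^r)^{1/2}}\Biggr).
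$$
The next result contains Theorems 4.1 and 4.2 of Mordant and Segers. Its proof uses the stationarity behind the variational formula for $f$ in Bhatia, Jain and Lim (2019), so that the derivative of the matrix square root never has to be computed.

**Theorem 3.1** (Differentiability of both coefficients). *The maps $\mathfrak D_1$ and $\mathfrak D_2$ are continuously differentiable on $\mathcal O$, with gradients*
$$
\begin{aligned}
M_1&=\frac1{2c_1}\Bigl(-\Sigma^{-1/2}+(1-\mathfrak D_1(\Sigma))\Sigma_0^{-1/2}+\mathfrak D_1(\Sigma)\Upsilon_1\Bigr),\\
M_2&=\frac1{c_2}\Bigl(-\tfrac12(J_0+J^{-1})+(1-\mathfrak D_2(\Sigma))I_d+\mathfrak D_2(\Sigma)\Upsilon_2\Bigr).
\end{aligned}
$$

*Proof of Theorem 3.1.* For positive definite $A$ and $B$, the matrix $T=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2}$ depends smoothly on $(A,B)$. It satisfies $TAT=B$, whence
$$
2f(A,B)=2\operatorname{tr}(AT)=\operatorname{tr}(AT)+\operatorname{tr}(BT^{-1}).
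$$
On differentiating the right-hand side, the terms in $\mathrm dT$ add up to $\operatorname{tr}((A-T^{-1}BT^{-1})\,\mathrm dT)=0$. Thus
$$
2\,\mathrm df=\operatorname{tr}(T\,\mathrm dA)+\operatorname{tr}(T^{-1}\mathrm dB).
$$
Apply this at $(I_d,\Sigma_0)$, $(I_d,\Sigma)$ and $(\Sigma_0,\Sigma)$, using $\operatorname{tr}(CH_0)=\operatorname{tr}(C_0H)$. Together with $a_2=\operatorname{tr}\Sigma$, this gives
$$
\nabla a_1=\tfrac12\Sigma_0^{-1/2},\qquad\nabla b_1=\tfrac12\Sigma^{-1/2},\qquad\nabla a_2=I_d,\qquad\nabla b_2=\tfrac12(J_0+J^{-1}).
$$

By the implicit function theorem, a simple eigenvalue and its unit eigenvector are locally smooth. From $\alpha_j=u_j^\top\Sigma_1u_j$ and $u_j^\top\mathrm du_j=0$ we get $\mathrm d\alpha_j=u_j^\top(\mathrm d\Sigma_1)u_j$, and similarly for $\beta_j$. Hence $m_r$ is smooth and $\nabla m_r=\frac r2\Upsilon_r$. The quotient rule applied to (2) now yields
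$$
c_r\nabla\mathfrak D_r=-\nabla b_r+(1-\mathfrak D_r)\nabla a_r+\mathfrak D_r\nabla m_r.\qquad∎
$$

### 3.3. Limit distributions

**Theorem 3.2** (Asymptotic normality for Gaussian data and Gaussian copulas). *Let $R\in\mathcal O$ be a correlation matrix, let $r\in\{1,2\}$, and put $N_r=M_r-D_{M_rR}$, with $M_r$ evaluated at $R$. In both (GD) and (GC), as $n\to\infty$,*
$$
\sqrt n\bigl(\mathfrak D_r(R_n)-\mathfrak D_r(R)\bigr)\rightsquigarrow\mathcal N(0,\zeta_r^2),\qquad\zeta_r^2=2\operatorname{tr}\bigl((RN_r)^2\bigr).
$$

*Proof of Theorem 3.2.* We have $\|y_j-z_j\|^2=O_p(\ln n)$. Indeed, this quantity is $\chi^2_1$-distributed in (GD), and Lemma 3.5 below applies in (GC). By (3) and Lemma 3.4 below,
$$
R_n=\varphi(S_n)+O_p(n^{-1}\ln n). \tag{4}
$$
Since $\varphi(S_n)\to R$ in probability and $\mathfrak D_r$ is Lipschitz near $R$, we may replace $R_n$ by $\varphi(S_n)$.

For symmetric $H$, we have $\varphi(R+H)=R+H-\frac12(D_HR+RD_H)+O(\|H\|^2)$. Moreover, $\operatorname{tr}(M_rD_HR)=\operatorname{tr}(M_rRD_H)=\operatorname{tr}(D_{M_rR}H)$. So $\mathfrak D_r\circ\varphi$ has gradient $N_r$ at $R$, and the delta method gives
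$$
\sqrt n\bigl(\mathfrak D_r(R_n)-\mathfrak D_r(R)\bigr)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(Z_i^\top N_rZ_i-\operatorname{tr}(N_rR)\bigr)+o_p(1).
$$
Each $Z_i^\top N_rZ_i$ is a sum of independent $\chi_1^2$ variables weighted by the eigenvalues of $R^{1/2}N_rR^{1/2}$. Its mean is thus $\operatorname{tr}(N_rR)$ and its variance is $\zeta_r^2$. The central limit theorem finishes the proof. ∎

**Corollary 3.3** (Studentisation). *Under the same conditions, let $\zeta_{n,r}$ be $\zeta_r$ evaluated at $R_n$. Then $\zeta_{n,r}\to\zeta_r$ in probability. If $\zeta_r>0$, then $\sqrt n(\mathfrak D_r(R_n)-\mathfrak D_r(R))/\zeta_{n,r}\rightsquigarrow\mathcal N(0,1)$.*

*Proof of Corollary 3.3.* By (4), $R_n\to R$ in probability, and by Theorem 3.1, $\zeta_r$ is continuous on the open set $\mathcal O$. Apply Slutsky's lemma. ∎

### 3.4. Auxiliary lemmas

The first lemma shows that perturbing each variable separately affects an empirical correlation only at second order. Its conditioning step is taken from Hoff, Niu and Wellner (2014).

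**Lemma 3.4** (Stability of the cosine). *Let $z,z'\in\mathbb R^n$ collect $n$ independent bivariate normal pairs with standard margins and correlation $\rho$. Let $y$ be a function of $z$ and $y'$ a function of $z'$, both almost surely non-zero. If $\|y-z\|^2+\|y'-z'\|^2=O_p(\ln n)$, then*
$$
\cos(y,y')-\cos(z,z')=O_p(n^{-1}\ln n).
$$

*Proof.* Write $x^\circ=x/\|x\|$, and put $e=y^\circ-z^\circ$ and $e'=y'^\circ-z'^\circ$. The triangle inequality gives $\|e\|\le2\|y-z\|/\|z\|$. As $\|z\|^2/n\to1$ in probability, $\|e\|^2=O_p(n^{-1}\ln n)$, and the same holds for $e'$. Now
$$
\cos(y,y')-\cos(z,z')=\langle e,z'^\circ\rangle+\langle z^\circ,e'\rangle+\langle e,e'\rangle .
$$
The last term has the required order by the Cauchy–Schwarz inequality. By symmetry, it remains to treat the first.

Write $z'=\rho z+\varepsilon$, where $\varepsilon\sim\mathcal N_n(0,(1-\rho^2)I_n)$ is independent of $z$. Since $y^\circ$ and $z^\circ$ are unit vectors, $\langle e,z^\circ\rangle=-\|e\|^2/2$. Therefore
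$$
\langle e,z'^\circ\rangle=-\frac{\rho\|z\|}{2\|z'\|}\|e\|^2+\frac{\langle e,\varepsilon\rangle}{\|z'\|}.
$$
Given $z$, the variable $\langle e,\varepsilon\rangle$ is centred normal with variance at most $\|e\|^2$. The two terms are thus $O_p(n^{-1}\ln n)$ and $O_p(n^{-1}\sqrt{\ln n})$, respectively. ∎

The second lemma uses the representation of Rényi (1953): the $i$-th largest of $n$ independent standard exponential variables $E_1,\dots,E_n$ has the law of $\sum_{k=i}^nE_k/k$. This is a standard way to bound variances of order statistics; see Boucheron and Thomas (2012).

**Lemma 3.5** (Distance to the normal scores). *If $y$ is the vector of normal scores of $z\sim\mathcal N_n(0,I_n)$, then $\mathbb E\|y-z\|^2\le4\pi(1+\ln n)$.*

*Proof.* For $s\in(0,1)$ and $x=\Phi^{-1}(s)$,
$$
\min(s,1-s)=\int_0^\infty\Phi'(|x|+t)\,\mathrm dt\le\Phi'(x)\int_0^\infty \exp(-t^2/2)\,\mathrm dt=\sqrt{\pi/2}\,\Phi'(x).
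$$
Hence $(\Phi^{-1})'(s)\le\sqrt{\pi/2}\,\bigl(\frac1s+\frac1{1-s}\bigr)$. Integrating and squaring, we find, for $s,t\in(0,1)$,
$$
\bigl(\Phi^{-1}(s)-\Phi^{-1}(t)\bigr)^2\le\pi\Bigl(\ln^2\frac st+\ln^2\frac{1-s}{1-t}\Bigr).
$$

Let $U_{(1)}<\dots<U_{(n)}$ be the ordered values of $\Phi$ at the entries of $z$, and let $t_i=i/(n+1)$. Then $\|y-z\|^2=\sum_i(\Phi^{-1}(U_{(i)})-\Phi^{-1}(t_i))^2$. Since $1-U_{(i)}$ has the law of $U_{(n+1-i)}$,
$$
\mathbb E\|y-z\|^2\le2\pi\sum_{i=1}^n\mathbb E\bigl(\ln U_{(i)}-\ln t_i\bigr)^2 .
$$
By Rényi's representation, $-\ln U_{(i)}$ has variance $\sum_{k=i}^nk^{-2}$ and mean $\sum_{k=i}^nk^{-1}$. The mean differs from $-\ln t_i=\int_i^{n+1}\mathrm dx/x$ by at most $1/i$. The sum on the right is therefore at most
$$
\sum_{i=1}^n\Bigl(\sum_{k=i}^n\frac1{k^2}+\frac1{i^2}\Bigr)\le2\sum_{k=1}^n\frac1k\le2(1+\ln n).\qquad∎
$$

## 4. Discussion

The proof of Theorem 2.2 makes no case distinction for unequal dimensions, repeated eigenvalues or singular blocks. It also applies unchanged to $\ell$ blocks, since $V\subseteq V_1\times\dots\times V_\ell$. This recovers Proposition 2 of De Keyser and Gijbels (2024) without induction.

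The bound in Lemma 3.5 is not sharp, the true order being $\ln\ln n$ (de Wet and Venter, 1972). Any bound of order $o(\sqrt n)$ would suffice for Theorem 3.2, which is why a crude comparison with logarithms can replace their limit theorem. Equation (4) implies the expansion of Klaassen and Wellner (1997) and supplies a rate for its remainder.

Finally, our arguments concern covariance matrices, and hence Gaussian couplings only. Mordant and Segers also asked whether a non-Gaussian coupling of Gaussian margins can lie further from independence. Schrott (2026) has shown that it cannot when the margins are univariate standard normal. The inclusion behind (1) does not address that question for vector-valued margins.

## References

Bhatia, R., Jain, T., Lim, Y., 2019. On the Bures–Wasserstein distance between positive definite matrices. *Expo. Math.* 37, 165–191.

Boucheron, S., Thomas, M., 2012. Concentration inequalities for order statistics. arXiv:1207.7209.

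Bourin, J.-C., Lee, E.-Y., Lin, M., 2012. On a decomposition lemma for positive semi-definite block-matrices. *Linear Algebra Appl.* 437, 1906–1912.

De Keyser, S., Gijbels, I., 2024. High-dimensional copula-based Wasserstein dependence. arXiv:2404.07141.

de Wet, T., Venter, J.H., 1972. Asymptotic distributions of certain test criteria of normality. *South African Statist. J.* 6, 135–149.

Escoufier, Y., 1973. Le traitement des variables vectorielles. *Biometrics* 29, 751–760.

Fan, K., 1949. On a theorem of Weyl concerning eigenvalues of linear transformations I. *Proc. Natl. Acad. Sci. USA* 35, 652–655.

Hoff, P.D., Niu, X., Wellner, J.A., 2014. Information bounds for Gaussian copulas. *Bernoulli* 20, 604–622.

Horn, R.A., Johnson, C.R., 1991. *Topics in Matrix Analysis*. Cambridge University Press.

Klaassen, C.A.J., Wellner, J.A., 1997. Efficient estimation in the bivariate normal copula model: normal margins are least favourable. *Bernoulli* 3, 55–77.

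Lin, M., 2013. Remarks on some majorization inequalities. arXiv:1212.6911.

Marshall, A.W., Olkin, I., Arnold, B.C., 2011. *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer.

Mordant, G., Segers, J., 2022. Measuring dependence between random vectors via optimal transport. *J. Multivariate Anal.* 189, 104912. arXiv:2104.14023.

Rényi, A., 1953. On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4, 191–231.

Schrott, S., 2026. Couplings farthest from the independent Gaussian. arXiv:2609.10467.

Thompson, R.C., Therianos, S., 1972. Inequalities connecting the eigenvalues of a hermitian matrix with the eigenvalues of complementary principal submatrices. *Bull. Austral. Math. Soc.* 6, 117–132.
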